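# The Sample Complexity of Robust Composite Hypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples are needed to decide whether a distribution is $\epsilon$-close in total variation to a set $\mathcal P_0$ or to a set $\mathcal P_1$. For singletons and convex sets, a Hellinger divergence gives the answer. We give a single-letter formula for arbitrary sets. The formula is a *depth*: a common center is deep if each hypothesis carries a prior under which every fixed event is exponentially unlikely to reveal a deviation from that center. Fix a bound on the density ratios and an arbitrarily small slack in $\epsilon$. A problem of depth $N$ then has sample complexity between $N/\mathrm{polylog}\,N$ and $O(N)$, whatever the size of the domain. A logarithmic gap is unavoidable. If the adversary sees the sample before corrupting it, the formula is tight up to constants. The main technical result is that outliers chosen in advance can hide any deep prior. We prove it by bounding the cumulants of a regularized prior and cancelling them with Poisson clusters.

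## 1 Introduction

Pensia, Jog and Loh [PJL24] determined the sample complexity of testing one distribution against another. They also treated the robust version, which reduces to a single least favorable pair by a theorem of Huber [Hub65]. Most testing problems, however, have composite hypotheses that are not convex. The hardest pair of distributions then says little about the sample complexity.

Throughout, $\mathcal X$ is a finite set and $\mathcal P_0,\mathcal P_1$ are arbitrary nonempty sets of distributions on it. Tests may be randomized.

**Definition 1.1 (Oblivious contamination).** Let $n^*_{\rm obl}(\epsilon,\delta)$ be the least $n$ for which some test does the following for $i=0,1$. Given $n$ i.i.d. samples from any $p'$ with $\mathrm{TV}(p',p)\le\epsilon$ for some $p\in\mathcal P_i$, it outputs $i$ with probability at least $1-\delta$.

This is Huber's total variation model. In property testing it is called tolerant testing.

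**Definition 1.2 (Adaptive contamination).** Here $n$ samples are drawn from some $p\in\mathcal P_i$. An adversary inspects them and replaces at most $\epsilon n$ of them. Let $n^*_{\rm ad}(\epsilon,\delta)$ be the least $n_0$ such that error $\delta$ is achievable for every $n\ge n_0$.

As an example, let $\mathcal P_0$ contain only the uniform distribution on $k$ points, and let $\mathcal P_1$ contain the uniform distributions on $k/2$ of them. Any one pair can be told apart with $O(1)$ samples. The composite problem needs $\Theta(\sqrt k)$ samples without contamination [Pan08]. For a small constant $\epsilon$, tolerant uniformity testing needs $\Theta(k/\log k)$ samples [VV11]. Lower bounds of this last kind match moments one symbol at a time, so they rely on symmetry or product structure.

**Question 1.3.** Is there a formula for the robust sample complexity of arbitrary composite hypotheses that refers to only one sample?

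For a single pair, the two contamination models are equivalent up to a small change in $\epsilon$ [VPJ26]. In general, the known conversion turns $n$ obliviously contaminated samples into $O(n^4\log^2|\mathcal X|)$ adaptively contaminated ones [BV25].

**Question 1.4.** Does the same formula govern both models?

We answer both questions affirmatively when density ratios are bounded.

## 2 Our results

We write $C$ for absolute constants, which may change from line to line.

### 2.1 The formula

**Definition 2.1 (Depth).** For a distribution $q$, a set $\mathcal P$ and $\tau\ge0$, let
$$\mathrm{dep}_\tau(q,\mathcal P)=\sup_{\mu}\ \min_{S\subseteq\mathcal X}\ \log\frac1{\mu\{p:\ p(S)>q(S)+\tau\}},$$
where $\mu$ ranges over finitely supported priors on $\mathcal P$. The depth of the testing problem is
$$\mathrm{dep}_\tau=\sup_q\ \min_{i\in\{0,1\}}\mathrm{dep}_\tau(q,\mathcal P_i).$$

For $B\ge2$, call the problem *$B$-bounded* if some fully supported distribution $r$ satisfies $p\le Br$ for all $p\in\mathcal P_0\cup\mathcal P_1$. Every problem on $k\ge 2$ points is $k$-bounded.

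### 2.2 Oblivious contamination

**Theorem 2.2.** Consider a $B$-bounded problem. Let $0<\alpha\le\epsilon<1$ and $\delta\le1/3$, and put $N_\pm=\mathrm{dep}_{\epsilon\pm\alpha}$. Then
$$\frac{N_-}{\big(\frac B\alpha\log(N_-+2)\big)^{C}}-C\ \le\ n^*_{\rm obl}(\epsilon,\delta)\ \le\ \frac{C\log B}{\alpha^4}\Big(N_++\log\frac B\alpha\Big)+\frac{C\log(1/\delta)}{\alpha^2}.$$
The left side is read as $\infty$ when $N_-=\infty$.

The theorem assumes no convexity or symmetry, and $|\mathcal X|$ does not appear in it. Some slack in $\epsilon$ is natural, because robust sample complexity is unstable in $\epsilon$ even for two distributions [VPJ26]. The dependence on $\alpha$ is not sharp, so the theorem does not recover the Hellinger formula for a single pair. It captures the cost of the hypotheses being composite.

### 2.3 Adaptive contamination

**Theorem 2.3.** In the setting of Theorem 2.2, the same upper bound holds for $n^*_{\rm ad}(\epsilon,\delta)$, and
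$$n^*_{\rm ad}(\epsilon,\delta)\ge\frac{\alpha N_-}{40\log(2B)}-\frac7{\alpha^2}.$$

For fixed $B$ and $\alpha$, both bounds are linear in the depth. Taking $B=|\mathcal X|$ covers every problem, up to logarithmic factors in $|\mathcal X|$. Combining the two theorems answers Question 1.4.

**Corollary 2.4.** If $0<3\alpha\le\epsilon$ and $n=n^*_{\rm obl}(\epsilon,1/3)$, then
$$n^*_{\rm ad}(\epsilon-2\alpha,1/3)\le n\Big(\frac B\alpha\log(n+2)\Big)^C.$$

### 2.4 Examples

**Example 2.5 (A logarithmic gap is necessary).** In the example of Section 1 we can take $B=2$. With $q$ and $\mu$ uniform, Hoeffding's inequality for sampling without replacement gives $\mathrm{dep}_\tau\ge\tau^2k$. For $\epsilon=1/10$, however, $O(k/\log k)$ samples suffice under oblivious contamination [VV11].

**Example 2.6 (Arbitrary features).** Let $\pi$ be a finitely supported distribution on the unit sphere of $\mathbb R^d$ with $\mathbb E_\pi xx^{\mathsf T}=I/d$. For $y=\pm1$ let $p_w(x,y)=\pi(x)(1+y[\langle w,x\rangle])/2$, where $[\cdot]$ clips to $[-1,1]$. Test $q=p_0$ against $\{p_w:\mathrm{TV}(p_w,q)\ge1/10\}$.

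A standard Gaussian $w$ lands in the alternative with probability at least $1/2$, since $\mathrm{TV}(p_w,q)\le1/2$ has mean above $0.3$. For each event $S$, the map $w\mapsto p_w(S)$ has mean $q(S)$ and is $1/(2\sqrt d)$-Lipschitz. Gaussian concentration gives $\mathrm{dep}_\tau\ge2\tau^2d-\log2$. Thus any fixed $\epsilon>0$ forces $d/\mathrm{polylog}\,d$ samples, for every such $\pi$.

## 3 Related work

For convex hypotheses, the sample complexity is determined by the closest pair in Hellinger divergence [LC86]. Vallinayagam, Pensia and Jog [VPJ26] compare contamination models for two distributions. Tolerant testing is well understood for particular properties [VV11, CJKL22]. Lemma 9.1 is a form of the moment matching used there and in [WY16].

The comparison of adaptive and oblivious adversaries was initiated in [BLMT22] and settled up to polynomial factors by Blanc and Valiant [BV25]. Their theorem needs neither slack nor bounded ratios, and it covers more adversaries than Corollary 2.4. Polynomial separations are known in other regimes [CHLLN23, BV25].

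The quantity $\mathrm{dep}_\tau(q,\mathcal P)$ is the logarithm of Feldman's randomized statistical dimension [Fel17], taken with one-sided Boolean queries. He introduced it to characterize statistical query algorithms. Our upper bound adapts his multiplicative weights algorithm, which is related to [HR10]. The adaptive lower bound uses a sequential coupling as in [Mar86]. The principal new result is the lower bound in Theorem 2.2, which applies to all tests with i.i.d. data.

Its proof borrows three ideas. The cumulant expansion is of the type introduced by Barbour [Bar86]. The split into heavy and light entries resembles that of [FKS89]. Random tensors are bounded by iterating a matrix inequality over flattenings, as in [BLNvH25].

## 4 Preliminaries

A *configuration* is an element of $\mathbb N^{\mathcal X}$. For a measure $\lambda$, let $|\lambda|$ be its mass, and let $\mathrm{Poi}(\lambda)$ be the configuration with independent Poisson coordinates of means $\lambda(x)$. Put $D_xh(\Pi)=h(\Pi+\delta_x)-h(\Pi)$.

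**Fact 4.1 (Poisson calculus [LP17]).** Let $\Pi\sim\mathrm{Poi}(\lambda)$ and let $h$ have polynomial growth. Then $\mathbb Eh$ is entire in $\lambda$, and $\partial\,\mathbb Eh/\partial\lambda(x)=\mathbb ED_xh$. Moreover,
$$\mathrm{Var}\,h=\sum_{i\ge1}\frac1{i!}\int(\mathbb ED_{x_1}\cdots D_{x_i}h)^2\,d\lambda^{\otimes i}\ \le\ \int\mathbb E(D_xh)^2\,d\lambda .$$

**Fact 4.2.** For any event $E$, we have $\mu'(E)\log(1/\mu(E))\le\mathrm{KL}(\mu'\|\mu)+\log2$.

This follows from data processing applied to the indicator of $E$.

**Fact 4.3 (Noncommutative Rosenthal inequality [JX08, JZ13]).** Let $Y_i$ be independent centered random matrices and let $s\ge2$. In the Schatten $s$-norm,
$$\mathbb E\Big\|\sum Y_i\Big\|_s^s\le(Cs)^s\Big(\big\|(\textstyle\sum\mathbb EY_iY_i^{\mathsf T})^{1/2}\big\|_s^s+\big\|(\sum\mathbb EY_i^{\mathsf T}Y_i)^{1/2}\big\|_s^s+\sum\mathbb E\|Y_i\|_s^s\Big).$$

Fix a measure $\nu$ on $\mathcal X$. Let $T$ be a kernel on $\mathcal X^j$, and partition its indices into *fixed* indices $E$, *rows* $R$ and *columns* $Q$. Define
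$$\|T\|_{E;R,Q}=\max_{x_E}\|T(x_E,\cdot)\|_{L^2(\nu^Q)\to L^2(\nu^R)}.$$
We write $\|T\|_2$ for the norm in $L^2(\nu^{\otimes j})$.

**Lemma 4.4.** Let $P$ be a set of indices. For $l\in P$, let $\bar\Pi_l$ be independent centered $\mathrm{Poi}(\rho\nu)$ configurations, with $\rho\le1$. Put
$$T[\Pi]=\sum_{y_P}T(\cdot,y_P)\prod_{l\in P}\bar\Pi_l(y_l).$$
Partition the remaining indices as $(E,R,Q)$. Suppose $\|T\|_{E';R',Q'}\le\beta$ for every extension of this partition to all indices. Then
$$\mathbb E\int\|T[\Pi](x_E,\cdot)\|_{\rm op}^s\,d\nu^E\le(Cs)^{s|P|}\beta^{s-2}\|T\|_2^2 .$$

*Proof.* Split each Poisson variable into many i.i.d. summands and apply Fact 4.3 to one index of $P$. In the limit, the three terms are bounded by treating that index as a column, a row or a fixed index. Iterating gives $3^{|P|}$ terms $\int\|T(x_{E'},\cdot)\|_s^s\,d\nu^{E'}$. Each is at most $\beta^{s-2}\|T\|_2^2$. ∎

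## 5 Proof sketch of Theorem 2.2

If the depth is small, then for every center $q$ a short list of events separates $q$ from one of the hypotheses. The test either rules out that hypothesis or moves $q$ toward the data.

For the lower bound, we must make the samples from a deep prior look like samples from its center. There are three steps.

1. **Regularize the prior (Section 7).** After a small change, no function of the unknown distribution is well predicted from the sample. This gives a Poincaré inequality, which bounds the cumulants of the prior. It also shows that a test is sensitive to only logarithmically many of them.
2. **Cancel the cumulants (Section 8).** We shrink the prior to its center while adjusting independent outliers, so that the law of the data stays almost constant. Outliers can only be added, so we keep a stock of clusters whose rates can move in either direction.
3. **Make the outliers i.i.d. (Section 9).** One-dimensional moment matching turns them into a perturbation of the distribution.

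## 6 The upper bound and the adaptive lower bound

### 6.1 Upper bound in both models

Let $N=N_+<\infty$. For each $q$, choose $i(q)$ with $\mathrm{dep}_{\epsilon+\alpha}(q,\mathcal P_{i(q)})\le N$. Apply the minimax theorem to the game between events and distributions, which has finitely many distinct strategies. It gives a distribution on events under which each $p\in\mathcal P_{i(q)}$ satisfies
$$p(S)>q(S)+\epsilon+\alpha\tag{1}$$
with probability at least $e^{-N}$. Delete from each event the points where $q\ge Br$. This preserves (1).

Build a random tree of depth $T=\lceil3\log(eB)/\alpha^2\rceil$ with root $r$, independently of the data. At a node $q$, draw $J=\lceil(Ce^NT\log(1/\delta))^2\rceil$ such events. The child for an event $S$ is $q'\propto qe^{\alpha1_S}$.

Let $\hat p$ be the empirical distribution of the contaminated data. Starting at the root, the test moves to a child whenever its event has $\hat p(S)>q(S)+\alpha/2$. If there is no such child, it outputs $1-i(q)$.

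By Hoeffding's lemma, each move raises $\sum_x\hat p(x)\log(q(x)/r(x))$ by at least $\alpha^2/2-\alpha^2/8$. Every node satisfies $q\le eBr$. The test therefore stops before depth $T$.

Let $p\in\mathcal P_i$ be the true distribution. Except with probability $J^{T+1}(\exp(-Je^{-N})+e^{-n\alpha^2/2})$, both of the following hold in either model:

- every node with $i(q)=i$ has drawn an event satisfying (1);
- every event in the tree has $\hat p(S)\ge p(S)-\epsilon-\alpha/2$.

The test then cannot stop at a node with $i(q)=i$, so it is correct. The failure probability is at most $\delta$ once $n\ge C\alpha^{-2}(T\log J+\log(1/\delta))$. Since $T\log\log(1/\delta)\le T\log T+\log(1/\delta)$, this is the claimed bound. ∎

### 6.2 Lower bound in Theorem 2.3

Put $\tau=\epsilon-\alpha$ and take any $0<N<N_-$. There are a center $q$ and priors $\mu_i$ on $\mathcal P_i$ with
$$\mu_i\{p:p(S)>q(S)+\tau\}\le e^{-N}\quad\text{for all }S.$$
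Let $\mu'$ be any prior, with mean $\bar p$. Applying Fact 4.2 with $S=\{\bar p>q\}$ gives
$$\mathrm{TV}(\bar p,q)\le\tau+\frac{\mathrm{KL}(\mu'\|\mu_i)+\log2}N.\tag{2}$$

Let $n=\lfloor\alpha N/(40\log(2B))\rfloor$. We may assume $n\ge6/\alpha^2$. Draw $p\sim\mu_i$ and then $n$ samples from $p$. The posterior after $t$ samples has expected divergence at most $t\log B$ from $\mu_i$.

Couple each sample maximally, given the earlier ones, with a draw from $q$. The draws are i.i.d. from $q$. By (2), each conditional probability of disagreement is at most $\tau$ plus a nonnegative term of mean at most $\alpha/40$. By the Markov and Azuma inequalities, there are at most $\epsilon n$ disagreements with probability at least $0.9$.

Under either hypothesis, the adversary can thus bring the data within total variation $0.1$ of $q^{\otimes n}$. No test then has error $1/3$. Letting $N\uparrow N_-$ completes the proof. ∎

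## 7 The cumulants of a deep prior

We now prove the lower bound in Theorem 2.2. Keep $\tau,N,q,\mu_i$ from Section 6.2. For a large absolute constant $C_1$, set
$$L=\lceil C_1\log N\rceil,\qquad \gamma=\frac\alpha{4000},\qquad K=\frac{8B}\gamma,\qquad \eta=(KL)^{-80},$$
$$M=\frac{\alpha N}{16\log B},\qquad m=\frac{\gamma\eta^2M}{8B},\qquad \nu=\gamma mr .$$
We may assume that $\gamma m/L$ exceeds a large constant, since otherwise the bound is trivial. In particular, $m\ge1$, and $m$ and $K$ are at most $N$. Until Section 9, $\mu$ denotes either one of the two priors.

### 7.1 Regularizing the prior

**Lemma 7.1.** There is a prior $\mu^*$ with $\mathrm{KL}(\mu^*\|\mu)\le2M\log B$ and the following property. If $p\sim\mu^*$ and $\Pi\sim\mathrm{Poi}(Mp)$, then every square-integrable $h(\Pi)$ satisfies
$$\mathrm{Var}\,\mathbb E[h\mid p]\le\mathbb E\,\mathrm{Var}(h\mid p).\tag{3}$$

*Proof.* Let $\mu^*$ minimize $2I(p;\Pi)+\mathrm{KL}(\cdot\|\mu)$. The divergence bound holds because $I(p;\Pi)\le M\log B$ under $\mu$.

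For centered $g$, the second derivative of the objective along $(1+tg)\mu^*$ at $t=0$ is $\mathrm{Var}\,g-2\mathrm{Var}\,\mathbb E[g\mid\Pi]$. This is nonnegative, so conditional expectation has squared norm at most $1/2$ on centered functions. The same is true of its adjoint, which gives $\mathrm{Var}\,\mathbb E[h\mid p]\le\frac12\mathrm{Var}\,h$. This is (3). ∎

From now on, $p\sim\mu^*$ and $\bar p=\mathbb Ep$. By (2), $\mathrm{TV}(\bar p,q)\le\tau+\alpha/4$. Put $\chi=\min(1,q/\bar p)$, with $\chi=1$ where $\bar p=0$, and define
$$\tilde p=\chi p+(q-\bar p)_+=q+\chi(p-\bar p),\qquad \Delta=\frac{\chi(p-\bar p)}{\gamma r}.$$
Then $m\tilde p=mq+\nu\Delta$, $\mathbb E\Delta=0$ and $|\Delta|\le K/8$.

We identify $L^2(\nu)$ with Euclidean space, and take gradients in $\Delta$ accordingly. Suppose that $f(\Delta)$, viewed as a function of the measure $p$, equals $\mathbb Eh(\mathrm{Poi}(Mp))$ for some $h$ of polynomial growth. Every polynomial $f$ qualifies. Combining (3), Fact 4.1 and $p\le Br$ gives
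$$\mathrm{Var}f\le\sum_{i\ge1}\frac{\varepsilon^i}{i!}\,\mathbb E\|\nabla^if\|^2,\tag{4}$$
with $\varepsilon=Bm/(\gamma M)=\eta^2/8$.

### 7.2 An expansion

We need the next lemma for vectors with both integer and real coordinates. For a real coordinate $a$, let $\partial_a$ be the partial derivative. For an integer coordinate, let it be a positive multiple of the forward difference. Let $\nabla=(\partial_a)_a$.

Let $e_u$ be the function with $e_u(0)=1$ and $\partial_ae_u=u_ae_u$. The *Appell polynomials* of a random vector $X$ are the symmetric tensors $A_i$ defined by
$$\frac{e_u}{\mathbb Ee_u(X)}=\sum_{i\ge0}\langle A_i,u^{\otimes i}\rangle .$$
Thus $A_0=1$ and $\mathbb EA_i(X)=0$ for $i\ge1$. For symmetric $T$, we also have $\partial_a\langle A_i,T\rangle=\langle A_{i-1},T(a,\cdot)\rangle$.

**Lemma 7.2.** Let $G$ be vector-valued, with $\|\nabla^iG(X)\|^2\le(i+1)!$ for all $i\ge0$. Put
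$$\mathcal R=G-\sum_{i\le L}\langle A_i,\mathbb E\nabla^iG(X)\rangle .$$
Suppose that for each $l\le L$, inequality (4) holds for $f=\nabla^l\mathcal R$, summed over components, with $\varepsilon\le1/(64L)$ and an additive error of at most $4^{-L}$. Then every random vector $g$ satisfies
$$\Big|\mathbb E\langle g,G(X)\rangle-\sum_{i\le L}\big\langle\mathbb E[g\otimes A_i(X)],\,\mathbb E\nabla^iG(X)\big\rangle\Big|\le2^{1-L}\big(\mathbb E\|g\|^2\big)^{1/2}.$$

*Proof.* Let $r_l=\mathbb E\|\nabla^l\mathcal R\|^2$. For $l>L$ we have $r_l\le(l+1)!$. For $l\le L$ we have $\mathbb E\nabla^l\mathcal R=0$, and hence
$$r_l\le4^{-L}+\sum_{i\ge1}\frac{\varepsilon^i}{i!}r_{l+i}.$$
Since $(l+i+1)!/i!\le(4L)^L4^i$, the terms with $l+i>L$ sum to at most $2(4L)^L(4\varepsilon)^{L+1-l}$. Downward induction now gives
$$r_l\le4(4L)^L(4\varepsilon)^{L+1-l}+2\cdot4^{-L}.$$
So $r_0\le3\cdot4^{-L}$, and Cauchy–Schwarz completes the proof. ∎

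### 7.3 Bounds on the cumulants

Define symmetric kernels $\kappa_j$ by $\log\mathbb Ee^{\langle u,\Delta\rangle}=\sum_{j\ge2}\langle\kappa_j,u^{\otimes j}\rangle$, with inner products in $L^2(\nu)$.

**Lemma 7.3.** If $R$ and $Q$ are nonempty and partition $[j]$, then $\|\kappa_j\|_{\emptyset;R,Q}\le\eta^j$. If $E$ is nonempty, then $\|\kappa_j(x_E,\cdot)\|_2\le K^{|E|}\eta^{j-|E|}$.

*Proof.* Let $A_i$ be the Appell polynomials of $\Delta$, and let $c_i=\sup_{\|T\|_2=1}\mathbb E\langle A_i,T\rangle^2$. By (4), $c_i\le\sum_{l=1}^i\varepsilon^lc_{i-l}/l!$. Induction gives $c_i\le(2\varepsilon)^i=(\eta/2)^{2i}$.

The sup norms of the $A_i$ are dominated by the coefficients of $e^{Kt/8}/(2-e^{Kt/8})$. Those of the $\kappa_j$ are dominated by the coefficients of $-\log(2-e^{Kt/8})$. Setting $t=2/K$ gives $\|A_i\|_\infty\le(K/2)^i$ and $\|\kappa_j\|_\infty\le(K/2)^j$. This settles the case $E=[j]$.

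It follows that $V_{a,b}=\mathbb E[A_a\otimes A_b]$ has operator norm at most $(\eta/2)^{a+b}$. Each of its rows has $L^2$ norm at most $(K/2)^a(\eta/2)^b$. Now
$$\sum_{a,b\ge1}\binom{a+b}a\langle\kappa_{a+b},u^{\otimes a}\otimes v^{\otimes b}\rangle=\log\Big(1+\sum_{a,b\ge1}\langle V_{a,b},u^{\otimes a}\otimes v^{\otimes b}\rangle\Big).$$
The coefficient of bidegree $(a,b)$ on the right is a combination of at most $2^{a+b}$ tensor products of the $V$'s. These have weights in $[-1,1]$ and are symmetrized in rows and in columns. Both norms are multiplicative under tensor products and do not grow under this symmetrization. ∎

### 7.4 Heavy and light entries

Fix $j\ge2$, and write $\kappa=\kappa_j$ and $\vartheta=\eta^{j/4}$. For nonempty $E\subseteq[j]$, put $w(x_E)=\|\kappa(x_E,\cdot)\|_2$. Call $E$ *heavy at $x$* if $w(x_E)>\vartheta$. By Lemma 7.3, heavy sets have more than $j/2$ elements.

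If some set is heavy at $x$, let $I(x)$ be the one that maximizes $w$, with ties broken in a fixed order. Otherwise let $I(x)=\{1\}$. Put $\kappa^I=\kappa\,1\{I(x)=I\}$, so that $\kappa=\sum_I\kappa^I$.

A *site* is a pair $b=(I,x_I)$ arising from some $x$ with $I(x)=I$. Put $\nu(b)=\prod_{i\in I}\nu(x_i)$ and $\bar w(b)=\max(w(x_I),\vartheta)$.

**Lemma 7.4.**

(a) $\sum_b\nu(b)\bar w(b)\le2^j\vartheta|\nu|$.

(b) For every site $b=(I,x_I)$ and every $E\supseteq I$, we have $\|\kappa^I(x_E,\cdot)\|_2\le\bar w(b)$.

(c) The kernel $T^I=\kappa^I/\sqrt{\bar w}$ satisfies $\|T^I\|_2^2\le\vartheta|\nu|$. Also $\|T^I\|_{E;R,Q}\le\sqrt\vartheta$ whenever $I\subseteq R\ne[j]$.

*Proof.* Singletons are never heavy, so $\|\kappa\|_2^2\le\vartheta^2|\nu|$. This gives the first claim of (c). It also gives (a), because $w\le w^2/\vartheta$ on heavy sets. Part (b) follows from the maximality of $I(x)$.

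For the second claim of (c), suppose first that $E\ne\emptyset$. Since $E$ is disjoint from $I$, it is not heavy on the support of $\kappa^I$. Hence $\|T^I(x_E,\cdot)\|_2\le\sqrt\vartheta$.

Now suppose $E=\emptyset$. Let $\mathcal N$ be the set of $x$ at which some heavy set meets both $R$ and $Q$. Outside $\mathcal N$, the indicator of $I(x)=I$ agrees with a product $1_U(x_R)1_V(x_Q)$. For $I=\{1\}$, the two factors say that neither side contains a heavy set. For other $I$, the set $Q$ is too small to contain one, so the indicator depends only on $x_R$. Therefore
$$\|\kappa^I\|_{\rm op}\le\eta^j+\big\||\kappa|1_{\mathcal N}\big\|_{\rm op}.$$

Consider the entries at which $E_1\cup E_2$ is heavy, for fixed nonempty $E_1\subseteq R$ and $E_2\subseteq Q$. They form blocks indexed by $(x_{E_1},x_{E_2})$, each of norm at most $w(x_{E_1\cup E_2})^2/\vartheta$. By the Schur test and Lemma 7.3, this block matrix has norm at most
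$$\max w(x_{E_1})\,\max w(x_{E_2})/\vartheta\le(K\eta)^j/\vartheta .$$
Summing over $E_1,E_2$ gives $\|\kappa^I\|_{\rm op}\le\eta^j+(2K\eta)^j/\vartheta\le\vartheta$. Dividing the rows by $\sqrt{\bar w}\ge\sqrt\vartheta$ completes the proof. ∎

## 8 Cancelling the cumulants

The following is our main technical result.

**Proposition 8.1.** There are random configurations $O$ and $O'$, each of expected size at most $2\gamma m$, such that
$$\mathrm{TV}\big(\mathrm{Poi}(m\tilde p)+O,\ \mathrm{Poi}(mq)+O'\big)\le0.01.$$
In each sum the two terms are independent, and the first law is averaged over $p\sim\mu^*$.

### 8.1 The gadget of order $j$

Fix $2\le j\le L+1$, and set
$$\rho=L^{-5},\qquad W=s=L^3,\qquad H=L^{12j},\qquad \sigma(b)=H\bar w(b).$$
Then $H\vartheta\le L^{-8j}$. By Lemma 7.4(a),
$$\sum_b\nu(b)\sigma(b)\le2^jL^{-8j}|\nu|.\tag{5}$$

Draw independent $\Pi_1,\dots,\Pi_j\sim\mathrm{Poi}(\rho\nu)$, with centered versions $\bar\Pi_l$. For a site $b=(I,x_I)$, define
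$$v(b)=W\rho^{|I|-j}\sum_y\kappa^I(x_I,y)\prod_{l\notin I}\bar\Pi_l(y_l).$$
Let $\tilde v(b)$ be $v(b)$ clipped to $[-\sigma(b),\sigma(b)]$.

The *gadget with amplitude $a\in[-1,1]$* outputs $\Pi_1+\dots+\Pi_j$ together with the following clusters. For each site $b$ and each nonempty $U\subseteq I$, it adds a Poisson number of copies of $\sum_{i\in U}\delta_{x_i}$. These numbers are independent given $\Pi=(\Pi_l)_l$, with means
$$\nu(b)\big(2\sigma(b)+(-1)^{|I\setminus U|}a\,\tilde v(b)\big).\tag{6}$$
By (5), the expected size of the output is at most $2j\rho|\nu|$. The signs in (6) are chosen so that differentiation in $a\tilde v(b)$ acts on a test function as $\nu(b)D_b$, where $D_b=\prod_{i\in I}D_{x_i}$.

Define $z_b=(2^j\nu(b)/\sigma(b))^{1/2}v(b)$, and define $\tilde z$ from $\tilde v$ in the same way. Let $J_{l,y}$ and $\tilde J_{l,y}$ be the increments of $z$ and $\tilde z$ when $\delta_y$ is added to $\Pi_l$. Give the pair $(l,y)$ weight $\rho\nu(y)$, and view $\tilde J$ as the operator $\xi\mapsto(\langle\tilde J_{l,y},\xi\rangle)_{l,y}$ into the weighted $L^2$ space. Call $(\Pi,l,y)$ *good* if $\|\tilde J\|_{\rm op}\le1/L$ and $\|\tilde J_{l,y}\|\le1/L$.

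**Lemma 8.2.** We have $\mathbb E\|z\|^2\le m$ and $\mathbb E\|z-\tilde z\|^2\le4^{-s}m$. The expected total weight of the pairs $(l,y)$ that are not good is at most $2^{-s}e^{CL}$.

*Proof.* We have $W\rho^{-j}(Cs)^j\le H/4$. So Lemmas 4.4 and 7.4(b) give, for every $b$ and $l$,
$$\mathbb E|v(b)/\sigma(b)|^s\le4^{-s},\qquad\sum_y\nu(y)\,\mathbb E|D_{l,y}v(b)/\sigma(b)|^s\le4^{-s},$$
where $D_{l,y}$ adds $\delta_y$ to $\Pi_l$. Also $|v-\tilde v|^2\le\sigma^2|v/\sigma|^s$. With (5), these prove the first two claims. Applying the clipping bound both before and after adding a point gives $\mathbb E\|\tilde J-J\|_{\rm HS}^2\le2^{-s}e^{CL}$.

Next apply Lemmas 4.4 and 7.4(c) to each pair $(I,l)$ with $l\notin I$. Take $I$ as rows, and take $l$ either as a column or as a fixed index. Each pair contributes at most $2^{j/2}\sqrt{H\vartheta}$ in $L^s$, and there are at most $j2^j$ pairs. Hence
$$\mathbb E\|J\|_{\rm op}^s\le(8L)^{-s},\qquad\sum_{l,y}\rho\nu(y)\,\mathbb E\|J_{l,y}\|^s\le(8L)^{-s}.$$
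Clipping is a contraction, so $\|\tilde J_{l,y}\|\le\|J_{l,y}\|$. Markov's inequality completes the proof. ∎

Define the difference operator
$$\mathcal K_j=\int\kappa_j(x)\,D_{x_1}\cdots D_{x_j}\,d\nu^{\otimes j}.$$

**Lemma 8.3.** There are constant-coefficient difference operators $\mathcal B_0,\dots,\mathcal B_L$, determined by the gadget and independent of $a$, with $\mathcal B_0=W\mathcal K_j$ and the following property. Let $Z$ be the sum of the gadget's output, an independent $\mathrm{Poi}(\nu)$, and any further independent configuration. If $|\phi|\le1$, then
$$\Big|\frac d{da}\mathbb E\phi(Z)-\sum_{l=0}^La^l\,\mathbb E\mathcal B_l\phi(Z)\Big|\le3\sqrt m\,2^{-L}.$$

*Proof.* Write $\mathbb E[\phi(Z)\mid\Pi]=F(\Pi,a\tilde z)$, where the second argument determines the means (6). We apply Lemma 7.2 with
$$X=(\Pi,\tilde z),\qquad G(X)=(\nabla_zF)(\Pi,a\tilde z),\qquad g=z.$$
On the integer coordinates we use $\partial_{l,y}=\sqrt{\nu(y)/j}\,D_{l,y}$.

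*Derivative bounds.* Split $\mathrm{Poi}(\nu)$ into $j$ independent copies of $\mathrm{Poi}(\nu/j)$. Each mean in (6) is at least $\nu(b)\sigma(b)$. Apply Fact 4.1 to all these Poisson variables at once. The derivatives in the $z_b$ are combinations of their normalized differences, with disjointly supported coefficient vectors of norm at most one. Hence $\|\nabla^iF\|^2\le i!$, and so $\|\nabla^iG\|^2\le(i+1)!$.

*Inequality (4), good pairs.* Let $f=\nabla^{l'}\mathcal R$ with $l'\le L$. By Fact 4.1, $\mathrm{Var}f(X)$ is at most the expected weighted sum of its squared increments. Since $f$ is entire in $z$, the increment at $(l,y)$ is
$$D_{l,y}f+\sum_{i\ge1}\frac1{i!}\big\langle\nabla_z^i(f+D_{l,y}f),\tilde J_{l,y}^{\otimes i}\big\rangle,$$
where $D_{l,y}$ acts only on the first argument. Over good pairs, $(\langle T,\tilde J_{l,y}^{\otimes i}\rangle)_{l,y}$ has weighted norm at most $L^{-i}\|T\|$ for every tensor $T$. Also $\rho j\le L^{-2}$. The good increments therefore have weighted norm at most
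$$\sum_{i\ge1}\frac{(i+1)L^{-i}}{i!}\|\nabla^if\|.$$
By Cauchy–Schwarz, they contribute at most the right side of (4) with $\varepsilon=8/L^2$.

*Inequality (4), remaining pairs.* A crude bound suffices. In terms of the unnormalized operators $D_{l,y}$ and $D_b$, the degree-$i$ coefficient of $e_u(X)$ has $\ell_1$ norm at most $(|\Pi|+m)^i/i!$. Since $\mathbb E\exp((|\Pi|+m)/(10m))\le3/2$, the tensor $A_i$ has $\ell_1$ norm at most $(C(|\Pi|+m))^i$.

The unnormalized derivatives of $F$ of order at most $L+1$ are bounded entrywise by $2^{(L+1)^2}$. The squared normalizing factors sum to at most $m\le e^L$. It follows that
$$\|f(X)\|\le e^{CL^2}(1+|\Pi|)^L$$
for every value of $\Pi$. By Lemma 8.2 and Cauchy–Schwarz, the remaining pairs contribute at most $e^{CL^2}2^{-s/2}\le4^{-L}$.

*Conclusion.* We have $\frac d{da}\mathbb E\phi(Z)=\mathbb E\langle\tilde z,G\rangle$. Replacing $\tilde z$ by $z$ costs at most $2^{-s}\sqrt m$. Now apply Lemma 7.2. A term with $l$ derivatives of $G$ in $z$ carries the factor $a^l$, and its coefficient does not depend on $a$ or $\phi$. Collecting these terms defines $\mathcal B_l$.

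The terms with $l=0$ are generated by $\prod_{l,y}(1+u_l(y))^{\Pi_l(y)}$, divided by its mean. This is the density that changes each $\Pi_l$ to $\mathrm{Poi}(\rho\nu(1+u_l))$. Under it, $v(b)$ has mean
$$W\int\kappa^I(x_I,y)\prod_{l\notin I}u_l(y_l)\,d\nu(y_l).$$
Substitute $D_y$ for $u_l(y)$, multiply by $\nu(b)D_b$, and sum over $b$. Since $\sum_I\kappa^I=\kappa$, the result is $\mathcal B_0=W\mathcal K_j$. ∎

### 8.2 Removing the nonlinear terms

Independent copies of a gadget share the operators $\mathcal B_l$. We move their amplitudes so that only $\mathcal B_0$ survives.

**Lemma 8.4.** There are smooth paths $a_i:[0,1]\to[-1,1]$, for $-L\le i\le L$, with $|\dot a_i|\le2/W$ and
$$\sum_i\dot a_ia_i^l=-\frac{1\{l=0\}}W\qquad(0\le l\le L).$$

*Proof.* Start at $a_i=i/(2L)$ and solve $\dot a_i=-\ell_i(0)/W$, where the $\ell_i$ are the Lagrange polynomials of the current nodes. The identity is then Lagrange interpolation at $0$.

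While each node is within $1/(200L^2)$ of its starting point, the product formula gives
$$|\ell_i(0)|\le\frac{2\,L!^2}{(L+i)!\,(L-i)!}\le2 .$$
Since $2/W<1/(200L^2)$, the nodes stay this close until time $1$. ∎

### 8.3 Proof of Proposition 8.1

For $t\in[0,1]$, let $O_t$ be the sum of $\mathrm{Poi}(\nu)$ and independent gadgets indexed by $2\le j\le L+1$ and $|i|\le L$. Gadget $(j,i)$ has order $j$ and amplitude $a_i(t^j)$. Then $\mathbb E|O_t|\le2|\nu|=2\gamma m$. Let
$$Z_t=\mathrm{Poi}(mq+t\nu\Delta)+O_t .$$
Fix $\phi$ with $|\phi|\le1$, and differentiate $\mathbb E\phi(Z_t)$ in $t$.

With the amplitudes frozen, write $\mathbb E[\phi(Z_t)\mid\Delta]=F(t\Delta)$. Because $O_t$ contains $\mathrm{Poi}(\nu)$, Fact 4.1 gives $\|\nabla^iF(t\Delta)\|^2\le i!$. The configuration $\mathrm{Poi}(mq+t\nu\Delta)$ can be obtained by thinning $\mathrm{Poi}(Mp)$ and adding points independent of $p$. So (4) applies to the derivatives of $F$, as well as to polynomials.

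Apply Lemma 7.2 with $X=g=\Delta$ and $G=(\nabla F)(t\Delta)$. Since $\mathbb E[\Delta e_u]/\mathbb Ee_u=\nabla_u\log\mathbb Ee_u$, the Poisson term contributes
$$\sum_{j=2}^{L+1}jt^{j-1}\,\mathbb E\mathcal K_j\phi(Z_t)$$
to the derivative, up to an error of $K\sqrt m\,2^{-L}$.

By Lemmas 8.3 and 8.4, the gadgets of order $j$ contribute $-jt^{j-1}\mathbb E\mathcal K_j\phi(Z_t)$, up to an error of $\sqrt m\,2^{-L}$. The main terms cancel, leaving
$$\Big|\frac d{dt}\mathbb E\phi(Z_t)\Big|\le(K+L)\sqrt m\,2^{-L}\le0.01 .$$
Take $O=O_1$ and $O'=O_0$. ∎

## 9 Proof of the lower bound in Theorem 2.2

### 9.1 From outliers to i.i.d. contamination

**Lemma 9.1.** There are a number $n\ge\gamma m/(CL)$ and a Markov kernel on configurations with the following property. Let $\lambda$ be a measure with $|\lambda|\le2$, and let $O$ be a fixed configuration. Then the image of $\mathrm{Poi}(m\lambda)+O$ is within total variation $0.01$ of $\mathrm{Poi}(n(\lambda+\xi))$, for a random nonnegative measure $\xi$ with $\mathbb E|\xi|\le2\gamma+2|O|/m$.

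*Proof.* Let $u_1=L/(4e)$ and $u_0=\gamma u_1/(4L^2)$. By the extremal property of Chebyshev polynomials, every polynomial $P$ of degree at most $L$ satisfies
$$|P(0)|\le T_L(1+\gamma/L^2)\max_{[u_0,u_1]}|P|\le(1+2\gamma)\max_{[u_0,u_1]}|P| .$$
By Hahn–Banach, there is a signed measure $\varsigma$ on $[u_0,u_1]$ with $\int P\,d\varsigma=P(0)$ for all such $P$. Its positive and negative parts satisfy $|\varsigma^+|\le1+\gamma$ and $|\varsigma^-|\le\gamma$.

Put $c=\int u^{-1}d\varsigma^+$ and $n=m/c$. Then $mu_0/2\le n\le mu_1$. The kernel gives each point an independent mark $u\sim\varsigma^+(du)/(cu)$, and replaces it by a Poisson number of copies with mean $u$.

Let $g_i(u)=e^{-u}u^{i-1}/i!$ for $i\ge1$. In the image of $\mathrm{Poi}(m\lambda)$, groups of $i$ copies of $x$ arrive at rate $n\lambda(x)\int g_i\,d\varsigma^+$.

For comparison, let $n\xi'=\sum u\,\delta_x$, summed over a Poisson process of pairs $(x,u)$ with intensity $n\lambda(x)\varsigma^-(du)/u$. In $\mathrm{Poi}(n(\lambda+\xi'))$, the same groups arrive at rate $n\lambda(x)(g_i(0)+\int g_i\,d\varsigma^-)$.

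The Taylor terms of degree at most $L$ agree in the two rates. So the total variation distance is at most the total difference in rates, which is at most
$$4n\sum_{l>L}\frac{(2u_1)^l}{l!}\le4n2^{-L}\le0.01 .$$
Finally, let $\xi=\xi'+n^{-1}\sum_{y\in O}u_y\delta_y$, where $u_y$ is the mark of $y$. Its expected mass is $|\lambda||\varsigma^-|+|\varsigma^+||O|/m$. ∎

### 9.2 Conclusion

Apply Proposition 8.1 to each hypothesis, obtaining independent $\tilde p_i,O_i,O_i'$ for $i=0,1$. Both
$$\mathrm{Poi}(m\tilde p_0)+O_0+O_1'\qquad\text{and}\qquad\mathrm{Poi}(m\tilde p_1)+O_1+O_0'$$
are within $0.01$ of $\mathrm{Poi}(mq)+O_0'+O_1'$. By Lemma 9.1, there are random measures $\pi_i=\tilde p_i+\xi_i$ with $\mathbb E|\xi_i|\le10\gamma$ and
$$\mathrm{TV}\big(\mathrm{Poi}(n\pi_0),\mathrm{Poi}(n\pi_1)\big)\le0.04 .\tag{7}$$

We check that $\pi_i$, once normalized, is usually an admissible contamination of $p_i\in\mathcal P_i$. Drop the index $i$. The measure $\pi$ arises from $p$ by removing mass $d_-$ and adding mass $d_+$, where
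$$d_-=\sum_x(1-\chi(x))p(x),\qquad d_+=\mathrm{TV}(\bar p,q)+|\xi| .$$
Here $\mathbb Ed_-=\mathrm{TV}(\bar p,q)\le\tau+\alpha/4$, and (3) gives $\mathrm{Var}\,d_-\le1/M$. So with probability at least $0.98$, both $|d_--\mathbb Ed_-|$ and $|\xi|$ are at most $\alpha/4$. On this event, $|\pi|\ge1/2$ and
$$\mathrm{TV}(\pi/|\pi|,p)\le1-\frac{1-d_-}{\max(1,|\pi|)}\le\max(d_-,d_+)\le\epsilon .$$

Suppose a test with $\lfloor n/4\rfloor$ samples had error at most $1/3$. When $|\pi|\ge1/2$, the configuration $\mathrm{Poi}(n\pi)$ has at least that many points with probability $0.99$. A random selection of them is i.i.d. from $\pi/|\pi|$. The test would then distinguish the two laws in (7) with error at most $1/3+0.03$ under each, which is impossible.

Hence
$$n^*_{\rm obl}(\epsilon,\delta)\ge\frac n4\ge\frac{\gamma m}{CL}\ge\frac N{\big(\frac B\alpha\log(N+2)\big)^C}.$$
Letting $N\uparrow N_-$ completes the proof. ∎

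## 10 Discussion

For bounded density ratios and fixed slack, one single-letter quantity determines the robust sample complexity of every composite test. It does so up to constants against an adaptive adversary, and up to polylogarithmic factors against an oblivious one.

Three questions remain open.

1. The oblivious lower bound loses a power of $B$, while the other bounds lose only $\log B$. We do not know whether polylogarithmic dependence on $B$ holds in the oblivious model.
2. The power of $\log N$ in Theorem 2.2 is large and was not optimized. Example 2.5 leaves open that a single logarithm is the largest possible gap.
3. We have not found the sharp dependence on $\alpha$. A formula that is uniform as $\epsilon$ and $\alpha$ tend to zero would also have to describe composite testing without contamination.
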